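\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,tikz}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\sharpP}{\mathsf{\#P}}
\newcommand{\PM}{\#\mathrm{PerfMatch}}

\title{The Permanent without $K_8$-minors:\\ A short hardness proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Since the 1960s, it has been known how to count the perfect matchings of a
planar graph efficiently. In 2021, Curticapean and Xia showed that this
problem becomes $\sharpP$-hard when planarity is relaxed to the absence of
a $K_8$-minor. We give a shorter proof of their theorem. Our hard instances
come from reordering a list of edges by adjacent swaps. To exclude $K_8$
from them, we count branch sets directly, using tree-width and Menger's
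theorem in place of a clique-sum decomposition and a case analysis.
\end{abstract}

\section{Introduction}

A set of edges in a graph is a \emph{perfect matching} if it covers each
vertex exactly once. In a bipartite graph, the number of such sets is the
permanent of a $0/1$-matrix, and Valiant~\cite{Valiant} proved that
computing this number is $\sharpP$-hard.

\subsection*{Algorithms for minor-closed classes}

For planar graphs, the work of Kasteleyn, Temperley and
Fisher~\cite{Kasteleyn,TF} gives a polynomial-time algorithm. Such
algorithms were later found for graphs of bounded genus~\cite{GL,Tesler},
and for $H$-minor-free graphs whenever $H$ has crossing number at most
one~\cite{Curticapean,EV}.

\subsection*{The threshold at $K_8$}

Curticapean and Xia~\cite{CX} found a limit to this development by proving
hardness for $K_8$-minor-free graphs. Building on their result, Thilikos and
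Wiederrecht~\cite{TW} classified all minor-closed classes. In particular,
$K_7$-minor-free graphs are tractable, so $K_8$ is the exact threshold.
Related hardness results are known for excluded matching minors in bipartite
graphs~\cite{GTW} and for counting constraint satisfaction
problems~\cite{MP}.

The proof in~\cite{CX}, which is the simplest earlier proof we know of, has
two parts. The first draws a graph in a disk in general position and pulls
each crossing along a ray to the boundary. The new crossings that this
creates are tracked and replaced by gadgets whose signs cancel. The results
are \emph{ring blowups}, that is, subgraphs of graphs obtained from a plane
graph by doubling the vertices of its outer face. The second and longer part
excludes $K_8$ from ring blowups. It passes to plane graphs with at most
three interior vertices, triangulates them, removes two kinds of
configurations by two inductions along clique-sums, and inspects the graphs
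that remain.

\subsection*{Our results}

We simplify both parts and obtain the same theorem.

\begin{thm}[Curticapean and Xia]\label{thm:main}
The problem of counting perfect matchings in simple unweighted graphs
without a $K_8$-minor is $\sharpP$-hard.
\end{thm}

In the reduction, we avoid tracking crossings by letting \emph{every} two
edges cross somewhere on the outer face. Any parity error can then be
repaired by leaving that crossing alone.

The larger saving is in the minor bound. Consider the eight branch sets of a
supposed $K_8$-minor. At most six of them reach the crossings on the outer
face, because outerplanar graphs have tree-width at most two. Thus two of
them do not, and Menger's theorem applied to these two lowers the bound from
six to four. Thus four of them do not, which gives a $K_5$-minor in a planar
graph.

Several ingredients are inherited. From~\cite{CX} we take the plan of
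confining crossings to one face, cancelling gadget signs in pairs, and
removing negative weights by interpolation. The gadget is due to Cai and
Gorenstein~\cite{CG}. The contraction step that opens the proof of
Lemma~\ref{lem:minor} goes back to Joret and Wood~\cite{JW} and is also used
in~\cite{CX}. Moving wires to one end of a line by signed swaps is familiar
from matchgate circuits, see Brod and Galv\~ao~\cite{BG}. The only results
we use without proof are Valiant's theorem and the textbook statements in
Fact~\ref{fact:textbook}.

\section{Preliminaries}

Graphs are finite and simple, and we discard loops and parallel edges that
arise from identifying vertices. In a \emph{drawing}, edges are simple
polygonal curves with no vertex in their interior. Apart from common
endpoints, they meet only in finitely many proper crossings, each involving
exactly two edges. Any two edges may cross, even repeatedly. A crossing is
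\emph{exposed} if it lies on the boundary of the outer face, the unbounded
region of the complement of the drawing.

\subsection{Perfect matchings and the sign-crossing gadget}

For an edge-weighted graph $G$, let $\PM(G)$ be the total weight of its
perfect matchings, where the weight of a matching is the product of its edge
weights. Unspecified weights are $1$. As in~\cite{CX}, hardness refers to
polynomial-time Turing reductions.

\begin{thm}[Valiant~\cite{Valiant}]\label{thm:valiant}
Computing $\PM(G)$ for unweighted bipartite graphs $G$ is $\sharpP$-hard.
\end{thm}

The \emph{sign-crossing gadget} $D$ is the $6$-cycle $a,p,b,c,q,d$ together
with a chord $pq$ of weight $-1$. Its \emph{corners} are $a,b,c,d$. To
\emph{replace} a crossing of edges $e$ and $f$, erase a small disk around it
and draw $D$ there, attaching the loose ends of $e$ to $a,c$ and those of
$f$ to $b,d$. See Figure~\ref{fig:gadget}.

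\begin{figure}[ht]
\centering
\begin{tikzpicture}[baseline=0pt,
  v/.style={circle,draw,inner sep=0pt,minimum size=14pt}]
\node[v] (a) at (-0.8,1) {$a$};  \node[v] (d) at (0.8,1) {$d$};
\node[v] (p) at (-0.8,0) {$p$};  \node[v] (q) at (0.8,0) {$q$};
\node[v] (b) at (-0.8,-1) {$b$}; \node[v] (c) at (0.8,-1) {$c$};
\draw (a)--(p)--(b)--(c)--(q)--(d)--(a);
\draw (p)--node[above]{$-1$}(q);
\draw[thick] (a)--(-1.5,1.5) node[left]{$e$};
\draw[thick] (c)--(1.5,-1.5) node[right]{$e$};
\draw[thick] (b)--(-1.5,-1.5) node[left]{$f$};
\draw[thick] (d)--(1.5,1.5) node[right]{$f$};
\end{tikzpicture}
\quad
{\small
\begin{tabular}{c|c|c}
$T$ & perfect matchings of $D-T$ & total weight\\ \hline
$\emptyset$ & $\{ap,bc,qd\},\ \{pb,cq,da\},\ \{da,pq,bc\}$ & $1$\\
$\{a,c\}$ & $\{pb,qd\}$ & $1$\\
$\{b,d\}$ & $\{ap,cq\}$ & $1$\\
$\{a,b,c,d\}$ & $\{pq\}$ & $-1$\\ \hline
$\{a,d\}$ & $\{pb,cq\},\ \{pq,bc\}$ & $0$\\
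$\{b,c\}$ & $\{ap,qd\},\ \{pq,da\}$ & $0$\\
$\{a,b\}$ or $\{c,d\}$ & none & $0$\\
$|T|$ odd & none & $0$
\end{tabular}}
\caption{The gadget of Cai and Gorenstein~\cite{CG}, and the value of
$\PM(D-T)$ for every set $T$ of corners.}
\label{fig:gadget}
\end{figure}

\begin{lem}\label{lem:gadget}
Let $G'$ arise from a drawing of an unweighted graph $G$ by replacing some
crossings. If an even number of crossings is replaced between every two
edges of $G$, then $\PM(G')=\PM(G)$.
\end{lem}

\begin{proof}
The gadgets cut the edges of $G$ into \emph{pieces}; an uncut edge is a
single piece. Each corner is an endpoint of exactly one piece. Group the
perfect matchings of $G'$ by the set $F$ of pieces they use. This set must
cover each vertex of $G$ exactly once. For any such $F$, the total weight of
its group is the product of $\PM(D-T)$ over all gadgets, where $T$ is the
set of corners of the gadget that $F$ covers.

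By Figure~\ref{fig:gadget}, the product is zero unless, at every gadget,
opposite corners are both covered or both uncovered. This condition says
that $F$ consists of all pieces of some set $M\subseteq E(G)$, which is then
a perfect matching of $G$. For each perfect matching $M$, the product has
one factor $-1$ for each replaced crossing between two edges of $M$, and its
other factors are $1$. By assumption, it equals $1$.
\end{proof}

\subsection{Graph minors}

A graph has a $K_t$-minor if it contains $t$ disjoint, non-empty, connected
vertex sets, the \emph{branch sets}, every two of which are joined by an
edge. An \emph{$A$--$B$ path} is a path from a vertex in $A$ to a vertex in
$B$, possibly of length zero. The following can be found
in~\cite[Chapters 3, 4 and 12]{Diestel}.

\begin{fact}\label{fact:textbook}\leavevmode
\begin{enumerate}
\item[(a)] Minors of planar graphs are planar, and $K_5$ and $K_{3,3}$ are
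not planar.
\item[(b)] A graph without a $K_4$-minor has a tree-decomposition with bags
of size at most $3$.
\item[(c)] A graph that has a tree-decomposition with bags of size at most
$t$ has no $K_{t+1}$-minor.
\item[(d)] (Menger) If a graph does not contain $k+1$ vertex-disjoint
$A$--$B$ paths, then some set of at most $k$ vertices meets all $A$--$B$
paths.
\end{enumerate}
\end{fact}

\section{Reducing to exposed crossings}

We draw the edges of a bipartite graph as wires that run from left to right,
and we give each pair of wires a turn at the top.

\begin{lem}\label{lem:drawing}
Given a bipartite graph $G$ without isolated vertices, we can compute in
polynomial time a drawing of $G$ in which every two edges have an exposed
crossing.
\end{lem}

\begin{proof}
Let $G$ have sides $U,W$ and $m$ edges. We keep the edges in a list, which
we change only by swapping adjacent entries. Start with the edges sorted by
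their endpoints in $U$. For each pair of edges in turn, move them to the
first two positions and swap them there. Finally, sort the edges by their
endpoints in $W$. This takes $s=O(m^3)$ swaps.

For $0\le t\le s$, let the edge that has position $i$ after $t$ swaps pass
through the point $(t,-i)$. Place each $u\in U$ at $(-1,-i)$, where $i$ is
the position of its first edge in the initial list. Likewise, place each
$w\in W$ at $(s+1,-i)$, using the final list. Join consecutive points of
each edge by straight segments.

As the initial and final lists are sorted, there are no crossings in the
leftmost and rightmost vertical unit strips. Each other strip contains
exactly one crossing, between the two swapped edges. If these hold the first
two positions, then nothing is drawn vertically above their crossing, so it
is exposed.
\end{proof}

\begin{thm}\label{thm:hard}
Computing $\PM$ is $\sharpP$-hard for unweighted graphs that have a drawing
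in which all crossings are exposed.
\end{thm}

\begin{proof}
We reduce from the problem in Theorem~\ref{thm:valiant}. If the input $G$
has an isolated vertex, the answer is $0$. Otherwise, draw $G$ by
Lemma~\ref{lem:drawing}. For every two edges that cross an odd number of
times, keep one of their exposed crossings. Replace all other crossings in
the drawing by gadgets, in disks small enough that the kept crossings stay
exposed. The resulting graph $G'$ has only exposed crossings, and
$\PM(G')=\PM(G)$ by Lemma~\ref{lem:gadget}.

It remains to remove the chords of weight $-1$. Let $r$ be their number, let
$n_j$ count the perfect matchings of $G'$ with exactly $j$ chords, and put
$P(X)=\sum_{j=0}^r n_jX^j$, so that $P(-1)=\PM(G')$. Obtain an unweighted
graph $G_k$ from $G'$ by replacing each chord with $k$ internally disjoint
paths of length three, drawn side by side. All crossings are still exposed.
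A perfect matching of $G_k$ uses either the middle edge or both end edges of
each new path, and the latter happens for at most one path per chord. Hence
there are $k$ ways to use a chord and one way not to use it, which gives
$\PM(G_k)=P(k)$. Oracle calls for $G_0,\ldots,G_r$ and interpolation now
yield $P(-1)$ in polynomial time.
\end{proof}

\section{Excluding $K_8$}

We will view a crossing as two vertices that occupy the same point. The
following definition expresses this without reference to a drawing.

\begin{defn}
A \emph{pairing} of a graph $G$ is a family of disjoint two-element subsets
of $V(G)$. Given a pairing, obtain $G^*$ by identifying each pair to a
single vertex and adding a new vertex $z$ adjacent to exactly these
identified vertices. The pairing is \emph{planar} if $G^*$ is planar.
\end{defn}

\begin{lem}\label{lem:minor}
A graph with a planar pairing has no $K_8$-minor.
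\end{lem}

\begin{proof}
Let $G$ be a counterexample with the fewest vertices, and fix a planar
pairing and the eight branch sets. Suppose that a branch set contains an
edge $uv$ with $v$ unpaired. Contracting this edge into $u$ preserves the
$K_8$-minor. It also keeps the pairing planar, since its effect on $G^*$ is
an edge contraction. This contradicts minimality. Hence each branch set is
either a single unpaired vertex, and we call it \emph{inner}, or consists
entirely of paired vertices, and we call it \emph{outer}. Let $R$ be the
subgraph of $G^*$ induced by the identified pairs.

\medskip
\emph{At most six branch sets are outer.}
The graph $R$ has no $K_4$-minor, as $z$ would extend it to a $K_5$-minor of
$G^*$. So $R$ has a tree-decomposition with bags of size at most $3$.
Replacing each vertex by its pair gives a tree-decomposition, with bags of
size at most $6$, of the subgraph of $G$ induced by the paired vertices.
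This subgraph has no $K_7$-minor, and it contains all outer branch sets.

\medskip
\emph{At most four branch sets are outer.}
We now know that there are two inner branch sets $\{x\}$ and $\{y\}$. Let
$A,B\subseteq V(R)$ consist of the vertices adjacent in $G^*$ to $x$ and to
$y$, respectively. The image in $R$ of an outer branch set is connected and
meets both $A$ and $B$, so it contains an $A$--$B$ path. There are no three
disjoint $A$--$B$ paths in $R$: each would be adjacent to $x$, $y$ and $z$,
giving a $K_{3,3}$-minor of $G^*$. By Menger's theorem, some set of at most
two vertices of $R$ meets all $A$--$B$ paths in $R$. The corresponding set
of at most four vertices of $G$ meets every outer branch set, and branch
sets are disjoint.

\medskip
Thus there are four inner branch sets, and their vertices form a $K_4$ in
$G^*$. The image in $G^*$ of any fifth branch set is connected, avoids these
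four unpaired vertices, and is adjacent to each of them. This gives a
$K_5$-minor of the planar graph $G^*$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:hard}, it suffices to exclude $K_8$ from every graph $G$
drawn with only exposed crossings. At each crossing, subdivide both edges
and pair the two new vertices. Identifying the pairs turns the crossings
into vertices on the outer face of a plane graph, so $z$ can be added in
that face. The pairing is therefore planar. By Lemma~\ref{lem:minor}, the
subdivided graph has no $K_8$-minor, and neither does its minor $G$.
\end{proof}

\section{Conclusion and outlook}

Both halves of the proof give slightly more than we needed. The two copies
of each doubled vertex in the blowup of a plane graph form a planar pairing,
so Lemma~\ref{lem:minor} recovers the bound of~\cite{CX} for all ring
blowups. Moreover, Theorem~\ref{thm:main} holds for bipartite graphs, that
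is, for $0/1$-permanents. Indeed, if every gadget is inserted with $a,b$ on
the left, then $U$ and the copies of $p,c,d$ form one side of a bipartition
of $G'$, and replacing chords by paths of length three keeps the graph
bipartite.

Like the original proof, ours depends on cancellation, and recovers the
answer by arithmetic on the oracle's replies. We do not know whether this is
necessary.

\begin{question}
Can every unweighted graph be transformed in polynomial time into an
unweighted $K_8$-minor-free graph with the same number of perfect matchings?
\end{question}

\end{document}
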